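\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\newtheorem{question}[thm]{Question}
\numberwithin{equation}{section}

\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\td}{td}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\length}{length}
\DeclareMathOperator{\codim}{codim}
\newcommand{\C}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\dbar}{\bar\partial}
\newcommand{\tS}{\widetilde S}
\newcommand{\tF}{\widetilde F}
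\newcommand{\eps}{\varepsilon}

\begin{document}

\title{A codimension-two theorem for holonomic DQ-modules}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A holonomic DQ-module with a lattice extends across any analytic subset of codimension three in its support. We determine the obstruction in codimension two for the module attached to a unitary twisted local system on a Lagrangian variety which is smooth in codimension one. On each surface slice the obstruction is a single number, given by a local Riemann--Roch formula. This number is never positive, and the module extends if and only if it vanishes on every slice.
\end{abstract}

\maketitle

\section{Introduction}

Frisch--Guenot, Siu and Trautmann answered a question of Serre \cite{Se} by showing that reflexive analytic sheaves extend across analytic subsets of codimension three. Kashiwara and Vilonen \cite{KV} proved the microlocal counterpart of this result, and Petit carried it over to deformation quantization.

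\begin{thm}[{\cite[Theorem 1.4]{Pe}}]\label{thm:three}
Let $X$ be a complex symplectic manifold with a DQ-algebroid $\cA_X$, let $\Lambda\subset X$ be a closed Lagrangian analytic subset and let $Y\subset\Lambda$ be closed analytic with $\codim_\Lambda Y\geq3$. A holonomic $\cA_X^{loc}$-module on $X\setminus Y$ which is supported in $\Lambda$ and has a lattice admits a unique holonomic extension to $X$ supported in $\Lambda$.
\end{thm}

The theory of these modules is thereby concentrated in codimension at most two. For microlocal perverse sheaves, the gluing data in codimension one were described in \cite{GMV}. Codimension two carries no new data, but it imposes conditions (see the introduction of \cite{KV}), and the problem is to find them.

The problem already arises when $\Lambda$ is smooth in codimension one. A \emph{twisted local system} $V$ on a complex manifold is a holomorphic vector bundle $F$ with a flat connection on $F\otimes K^{-1/2}$, where $K$ is the canonical bundle. The square root exists only locally, and its sign ambiguity does not affect connections or metrics. We call $V$ \emph{unitary} if the connection preserves a Hermitian metric. From now on $\cA_X$ is the canonical DQ-algebroid. Kashiwara \cite{Ka} and D'Agnolo--Schapira \cite{DS} attach to a twisted local system on the smooth part of $\Lambda$ a holonomic module $\cM_V$, with a lattice $\cN_V$ such that $\cN_V/\hbar\cN_V=F$. When does $\cM_V$ extend across the singularities?

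By Theorem \ref{thm:three} it always does if they have codimension at least three. Singular Lagrangians are quantized under this hypothesis in the recent work of Maulik, Shen and Yin \cite[Theorem 3.3]{MSY}. In codimension two the answer can be negative, as the conormal variety of a plane cusp shows. The earlier results known to us in codimension two are either special or only necessary conditions. Losev and Yu \cite{LY} study the analogous question for nilpotent orbits, and a theorem of Baranovsky and Ginzburg (see \cite{MSY}) constrains the Chern character of a quantizable sheaf. We give a necessary and sufficient condition for unitary $V$, with no restriction on the singularities in codimension two or higher.

We need two definitions to state it. A \emph{Lagrangian surface germ} is a finite map $\nu\colon(S,0)\to(\C^4,0)$ from a normal surface germ which is a Lagrangian immersion on $S\setminus0$. Let $V$ be a twisted local system of rank $r$ on $S\setminus0$. Choose a resolution $\pi\colon\tS\to S$ and a vector bundle $\tF$ on $\tS$ extending $F$, for instance the one given by Deligne's extension \cite{De}. Throughout, $j$ denotes the inclusion of the complement of the set across which we extend. We set
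\begin{align*}
\chi(\tF)&=\length(j_*F/\pi_*\tF)+\length R^1\pi_*\tF,\\
c(V,\tF)&=\int_{\tS}\ch_2(\tF\otimes K_{\tS}^{-1/2}),\\
\kappa(\nu)&=\int_{\tS}\ch_2(\pi^*\nu^*T_{\C^4})-\ch_2(T_{\tS})-\ch_2(\Omega^1_{\tS}).
\end{align*}
The first integral is computed with a smooth connection which is the given flat one outside a compact set. The second is computed with connections for which the exact sequence $0\to T_S\to\nu^*T_{\C^4}\to\Omega^1_S\to0$ is horizontal outside a compact set. The \emph{anomaly} of $V$ is
\begin{equation}\label{eq:anomaly}
\delta(V)=\chi(\tF)+c(V,\tF)+\frac{r}{24}\,\kappa(\nu).
\end{equation}
By Proposition \ref{prop:RR}, it does not depend on $\tS$ or $\tF$. Terms like the first two are familiar from local Riemann--Roch theory on surfaces \cite{Wa}.

Now let $\dim X=2n$, and let $Y\subset\Lambda$ be a closed analytic subset of codimension at least two containing the singular locus. A \emph{slice} at $p\in Y$ is given by Darboux coordinates $(x;\xi)$ centred at $p$ with three properties near $p$. The set $\Lambda\cap\{x_3=\dots=x_n=0\}$ meets $Y$ only at $p$, the intersection defining it is transversal away from $p$, and $(x_1,x_2;\xi_1,\xi_2)$ is finite on it. Its normalization is then a finite union of Lagrangian surface germs. We restrict $V$ to them, using $dx_3\wedge\dots\wedge dx_n$ to identify canonical bundles. The anomaly of the slice is the sum of their anomalies.

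\begin{thm}\label{thm:ineq}
Every unitary twisted local system on a punctured Lagrangian surface germ satisfies $\delta(V)\leq0$.
\end{thm}

\begin{thm}\label{thm:main}
Let $X$ be a complex symplectic manifold and $\Lambda$ a closed Lagrangian analytic subset, smooth outside a closed analytic subset $Y$ with $\codim_\Lambda Y\geq2$. Let $V$ be a unitary twisted local system on $\Lambda\setminus Y$. Then $\cM_V$ extends to a holonomic module on $X$ supported in $\Lambda$ if and only if every slice has anomaly zero. In that case, outside an analytic subset of codimension at least three in $\Lambda$, the sheaf $j_*\cN_V$ is a lattice whose reduction modulo $\hbar$ is $j_*F$.
\end{thm}

The question is local, so $V$ need only be unitary near each point of $Y$. This is automatic when the local fundamental groups of $\Lambda\setminus Y$ are finite. For arbitrary monodromy we obtain an index formula.

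\begin{thm}\label{thm:index}
With $\Lambda$ and $Y$ as above, let $V$ be any twisted local system such that $\cM_V$ extends. Then the anomaly of every slice is a non-negative integer. If $n=2$, the anomaly at $p$ is the length of the cokernel of $j_*\cN_V\to j_*F$ at $p$.
\end{thm}

Theorem \ref{thm:ineq} is a local Bogomolov inequality, and it makes no reference to quantization. It bounds the geometric genus of Gorenstein Lagrangian surface germs, and gives an inequality of Clifford type on Legendrian curves (Section \ref{sec:examples}).

The proof starts, as in \cite{KV} and \cite{Pe}, with a finite projection. This turns $\cN_V$ into a formal family of flat bundles on a punctured ball of $\C^2$, degenerating to a Higgs bundle. We identify $\delta(V)$ with a Chern--Simons invariant of the family. We then multiply the Higgs field by a large number $\tau$ and construct an almost harmonic metric near a sphere, by gluing in the fiducial solution of \cite{MSWW}. Solving the Dirichlet problem of Donaldson \cite{Do} inside the sphere gives the inequality. When $\delta(V)=0$, the solution is flat up to an error smaller than every power of $\tau^{-1}$, while its distortion is only polynomial in $\tau$. The associated family of $\lambda$-connections, in the sense of Deligne and Simpson, then forces every obstruction to extension to vanish.

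Section \ref{sec:DQ} recalls what we need about DQ-modules. Section \ref{sec:geom} describes generic projections and expresses the anomaly as a Chern--Weil integral. Section \ref{sec:CS} introduces the Chern--Simons invariant, and Section \ref{sec:metric} the almost harmonic metric. The theorems are proved in Section \ref{sec:proof}. We end with examples, a question, and an appendix on Riemann--Roch for maps with folds.

\section{DQ-modules}\label{sec:DQ}

We refer to \cite{KS} for DQ-modules and to \cite{PS} for the canonical algebroid. In a small Darboux chart, $\cA_X$ is the algebra of operators $\sum_k\hbar^kP_k(x,\hbar\partial_x)$ acting on half-forms, which we trivialize by $(dx)^{1/2}$. We write $\rho(x;\xi)=x$.

\subsection{Modules along a smooth Lagrangian}

Let $V$ be a twisted local system on a smooth Lagrangian. Where $\rho$ is \'etale on the Lagrangian, the form $dx_1\wedge\dots\wedge dx_n$ trivializes $K$, so $V$ gives a flat connection $\nabla^x$ on $F$.

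\begin{thm}[\cite{Ka,DS}]\label{thm:DS}
There is a coherent $\cA_X$-module $\cN_V$ without $\hbar$-torsion, with $\cN_V/\hbar\cN_V=F$, which has the following description in every small Darboux chart. On the \'etale locus of $\rho$,
\begin{equation}\label{eq:star}
\cN_V\simeq F[[\hbar]],\qquad \hbar\partial_{x_i}\ \text{acting as}\ \hbar\nabla^x_{\partial_{x_i}}+\xi_i .
\end{equation}
\end{thm}

We set $\cM_V=\cN_V[\hbar^{-1}]$. In the references these modules are glued from simple microdifferential modules of a fixed order along the Legendrian lift. An isomorphism of such modules is determined by its effect on principal symbols, which are half-forms. This is why the local identifications \eqref{eq:star} patch on the whole \'etale locus. The construction is local on the Lagrangian, so it also applies to immersions.

\begin{lem}\label{lem:rigid}
Let $\cN$ and $\cN'$ be coherent $\cA_X$-modules without $\hbar$-torsion whose reductions modulo $\hbar$ are vector bundles on a smooth Lagrangian $L$. Then $\mathcal{H}om_{\cA_X}(\cN,\cN')$ is locally constant on $L$.
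\end{lem}

\begin{proof}
Locally we may assume that $L=\{\xi=0\}$. The operators $\hbar\partial_{x_i}$ send $\cN$ into $\hbar\cN$, so the $\partial_{x_i}$ define a flat connection on the free $\cO_L[[\hbar]]$-module $\cN$. It has a flat basis. The same holds for $\cN'$, and in flat bases the morphisms are the matrices over $\C[[\hbar]]$.
\end{proof}

\subsection{Finite projections}

By an \emph{$\hbar$-bundle} on an open subset of $\C^n$ we mean a locally free $\cO[[\hbar]]$-module $\cE$ of finite rank with a flat connection $\nabla$ on $\cE[\hbar^{-1}]$ such that $\hbar\nabla$ preserves $\cE$. Its \emph{reduction} is the Higgs bundle $(E,\Phi)$, where $E=\cE/\hbar\cE$ and $\Phi$ is induced by $\hbar\nabla$.

\begin{thm}[{\cite[\S3 and \S4]{Pe}}]\label{thm:Petit}
Consider modules on whose support $\rho$ is finite.
\begin{enumerate}[(i)]
\item Such an $\cA_X$-module $\cN$ is coherent if and only if $\rho_*\cN$ is coherent over $\cO[[\hbar]]$.
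\item The functor $\rho_*$ identifies the coherent ones with the coherent $\cO[[\hbar]]$-modules carrying an action of the operators $\hbar\partial_{x_i}$.
\item If $\cM$ is such a coherent $\cA_X^{loc}$-module, then $\rho_*\cM$ is locally free over $\cO[[\hbar]][\hbar^{-1}]$.
\end{enumerate}
\end{thm}

\section{Geometric preliminaries}\label{sec:geom}

\subsection{Generic projections}

A \emph{fold} is a map germ isomorphic to $(s,w)\mapsto(s^2,w)$.

\begin{lem}\label{lem:generic}
Let $S\to\C^{2n}$ be a finite map germ which is a Lagrangian immersion on the complement $S^\circ$ of a nowhere dense analytic subset. For almost every Lagrangian subspace $\ell$, the projection $S\to\C^{2n}/\ell$ is finite, and the points of $S^\circ$ where it is neither \'etale nor a fold lie in an analytic subset of $S$ of codimension at least two.
\end{lem}

\begin{proof}
The projection is finite when $\ell$ meets the tangent cone of the image only at the origin. This is a non-empty Zariski open condition \cite[\S5]{Pe}. Components with linear image are transversal to a general $\ell$, so we discard them.

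Let $C_q$ be the second fundamental form at $q\in S^\circ$, viewed as a cubic form on $T_qS$. Writing $S$ by means of a generating function, one sees that $q$ is neither an \'etale point nor a fold exactly when $T_qS\cap\ell$ contains a vector $v\neq0$ with $C_q(v)=0$. Containing a given line imposes $n$ conditions on $\ell$. So the bad $\ell$ have codimension at least two if $C_q\neq0$, and codimension one if $C_q=0$. The second case occurs on a nowhere dense analytic subset. Hence the bad pairs $(q,\ell)$ have codimension at least two. They are defined by conditions which are meromorphic on $S$, so their closure is analytic. Its fibre over almost every $\ell$ has codimension at least two in $S$.
\end{proof}

\subsection{The structure along a fold}\label{subsec:fold}

Fix a Lagrangian surface germ $\nu$ and a twisted local system $V$ on $S\setminus0$. Choose Darboux coordinates in which $\rho\colon S\to B$ is finite over a small ball $B\subset\C^2$, with $\rho^{-1}(0)=\{0\}$ and only folds on $S\setminus0$. Let $R\subset S\setminus0$ be the ramification curve and put $U=B\setminus0$.

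The sheaf $j_*F$ is the reflexive hull of $\pi_*\tF$, so $E=\rho_*j_*F$ is free. We fix a holomorphic frame of $E$. The Liouville form $\xi\,dx$ pulls back to a closed form on $\tS$ which vanishes on the exceptional curve. It is therefore equal to $df$ for a holomorphic function $f$. The $\hbar$-bundle $\cE=\rho_*\cN_V$ on $U$ has reduction $(E,\Phi)$, where $\Phi$ is multiplication by $df$.

Near $R$ there is an involution exchanging the two sheets of the fold. Since $\nu$ is an immersion, the odd part of $f$ vanishes to order exactly three along $R$. Thus
\[
f=\varphi+\tfrac23\zeta^3,
\]
where $\varphi$ is even and $\zeta$ is an odd local equation of $R$, determined up to the group $\mu_3$ of cube roots of unity. Put $z=\zeta^2$. On each branch of $R$, let $w$ be one of $x_1,x_2$ whose differential does not vanish on that branch. Then $(\zeta,w)$ and $(z,w)$ are local coordinates on $S$ and on $B$.

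Fix a shell $\Sigma=\{\eps\leq|x|\leq4\eps\}\subset B$ and a small $\eta>0$. Over a neighbourhood of $\Sigma$, we call $\{|\zeta|<\eta\}$ the \emph{tube} and $\{|\zeta|\leq\eta/2\}$ the \emph{half-tube}. Locally on $\Sigma$, the bundles $E$ and $\cE$ split into summands, one for each sheet outside the tube and one for each pair of sheets in it. All constructions below respect this splitting.

The flat sections of $\nabla^x$, multiplied by $\zeta^{-1/2}$, form holomorphic frames of $F$ on the tube. Let $W$ be the local system which they span. A tube summand of $E$ is then $W\otimes E_0$, where $E_0=\cO\oplus\cO\zeta$ is pulled back from the $z$-line. On it, $\rho_*\nabla^x=\nabla_0$ and $\Phi=d\varphi+\Phi_0$, with
\[
\nabla_0=d+\begin{pmatrix}-1&0\\0&1\end{pmatrix}\frac{dz}{4z},\qquad
\Phi_0=\begin{pmatrix}0&z\\1&0\end{pmatrix}dz .
\]
The group $\mu_3$ acts on this model. Any invariant object on the model defines one on the whole tube.

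\subsection{The anomaly as a Chern--Weil integral}

We allow smooth connections with coefficients in $\C((\hbar))$. For a connection $D$ with curvature $G$, put $\ch_2(D)=-\frac1{8\pi^2}\tr(G\wedge G)$. If $G_s$ is the curvature of $D+s\alpha$, then
\begin{equation}\label{eq:trans}
\begin{aligned}
\tr(G_1\wedge G_1)-\tr(G_0\wedge G_0)&=2\,d\int_0^1\tr(\alpha\wedge G_s)\,ds\\
&=d\tr\bigl(2\alpha\wedge G_0+\alpha\wedge D\alpha+\tfrac23\alpha^3\bigr).
\end{aligned}
\end{equation}

\begin{defi}
A connection on $E|_\Sigma$ is \emph{standard} if it satisfies two conditions. Outside the half-tube it is the direct image of $\nabla^x$ plus a closed scalar form. On the tube it is the sum of a closed scalar form and the pull-back of an invariant connection on $E_0$ with traceless curvature.
\end{defi}

\begin{prop}\label{prop:RR}
Let $D$ be a connection on $E$ which is standard on $\Sigma$. Then $\ch_2(D)$ vanishes on $\Sigma$, and $\int_{|x|\leq2\eps}\ch_2(D)=\delta(V)$.
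\end{prop}

\begin{proof}
Standard connections form an affine space. Outside the half-tube their curvature is zero. On the tube it is traceless and pulled back from a real surface. Hence $\ch_2(D)=0$ on $\Sigma$, and the form $\tr(\alpha\wedge G_s)$ attached to two standard connections vanishes. By \eqref{eq:trans}, the integral does not depend on $D$.

We compute it with an adapted system, in the sense of the Appendix. Choose an invariant connection $d+\gamma$ on the line bundle $\cO\zeta$ over the $z$-line, with $\gamma=dz/2z$ outside the half-tube. It induces a connection on $\cO(R)$, which we identify with $K_S$ by means of $dx_1\wedge dx_2$. Give $F$ the tensor product of the flat connection on $F\otimes K_S^{-1/2}$ and the square root of this one. On the tube, identify the lines spanned by $\partial_\zeta$ and $\partial_z$ with $\cO(R)$ and $\cO(2R)$, by $\partial_\zeta\mapsto\zeta^{-1}$ and $2\partial_z\mapsto\zeta^{-2}$, and declare $\partial_w$ flat. This gives connections on $T_S$ and $\rho^*T_B$. Extend them outside the tube so that $d\rho$ is horizontal.

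The induced connection on $E$ is $d+\diag(-\gamma/2,\gamma/2)$ on the tube and $\rho_*\nabla^x$ elsewhere, so it is standard. Up to degree four, $\td=e^{c_1/2}(1-\ch_2/12)$. Proposition \ref{prop:folds} therefore gives
\[
\int\ch_2(D)=\chi(\tF)+c(V,\tF)+\frac r{12}\int_{\tS}\ch_2(\rho^*T_B)-\ch_2(T_{\tS}).
\]

It remains to show that the last integral is $\kappa(\nu)/2$. The bundle $P=\nu^*T_{\C^4}$ lies in two exact sequences
\[
0\to\rho^*\Omega^1_B\to P\to\rho^*T_B\to0,\qquad 0\to T_S\to P\to\Omega^1_S\to0 .
\]
The first is exact on all of $\tS$, so a connection compatible with it satisfies $\ch_2(P)=2\ch_2(\rho^*T_B)$. It suffices to find, over $\Sigma$, a connection on $P$ compatible with each sequence, such that the transgression form between the two is zero.

Outside the half-tube $P=T_S\oplus\rho^*\Omega^1_B$, and the direct sum connection serves for both. On the tube, use the Darboux coordinates $(z,w;p,q)$ defined by $p\,dz+q\,dw=\xi\,dx-d\varphi$. In these coordinates $S=\{z=p^2,\ q=0\}$. Each sequence is thus the direct sum of a trivial one and one pulled back from the $\zeta$-line. We take both connections trivial on the first summand, and invariant and pulled back on the second. The transgression is then a $3$-form pulled back from a real surface, so it is zero.
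\end{proof}

\section{A Chern--Simons invariant}\label{sec:CS}

In this section $\cE$ is any $\hbar$-bundle on $U$ whose reduction is the restriction of a free $\cO_B$-module $E$. By a partition of unity, the frame of $E$ lifts to a smooth frame of $\cE$. In this frame, $\nabla$ and the Dolbeault operator together give a flat smooth connection on $E((\hbar))$ over $U$. Choose a connection $D$ over $B$ which agrees with it outside a compact set, and put
\[
e(\cE)=\text{the constant term of }\int_B\ch_2(D).
\]
By \eqref{eq:trans} and flatness, this is independent of $D$ and of the radius of $B$. It is also independent of the lifted frame, which need only be given near a sphere. Indeed, a gauge transformation congruent to $1$ modulo $\hbar$ extends smoothly to the interior.

\begin{prop}\label{prop:colength}
Assume that $\cE[\hbar^{-1}]$ is the restriction of a free module over $\cO_B[[\hbar]][\hbar^{-1}]$. Then $j_*\cE$ is coherent, and $e(\cE)$ is the length of the cokernel $Q$ of $j_*\cE\to E$.
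\end{prop}

\begin{proof}
Let $\cE'$ be a free lattice in the extension. The order in $\hbar$ of a matrix comparing local bases of $\cE$ and $\cE'$ is locally constant, and so is that of its inverse. Since $U$ is connected, after rescaling we have $\hbar^k\cE'\subset\cE\subset\cE'$ on $U$ for some $k$. The quotient $\cE'/\cE$ has projective dimension at most one over $\cO[[\hbar]]$, so it is locally free over $\cO_U$. Hence $\cE/\hbar^k\cE'$ is a subbundle of the trivial bundle $\cE'/\hbar^k\cE'$. Its direct image is coherent, by Levi's extension theorem for meromorphic functions. The preimage of this direct image in $\cE'$ is $j_*\cE$, which is therefore coherent.

The sheaf $j_*\cE/\hbar j_*\cE$ embeds in $E$, so it has projective dimension at most one. Shrinking $B$, we lift a resolution of it to a free resolution
\[
0\to L_1\to L_0\to j_*\cE\to0 .
\]
Consider triples $(D_1,D_0,D)$ of smooth connections over $B$, with coefficients in $\C((\hbar))$, on $L_1$, $L_0$ and $E$. Call a triple compatible if, outside a compact set, the sequence $0\to L_1\to L_0\to E((\hbar))\to0$ given by the lifted frame is horizontal. Compatible triples form an affine space, and their transgression forms cancel near the boundary. So
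\[
I=\int_B\ch_2(D)-\ch_2(D_0)+\ch_2(D_1)
\]
is the same for all of them.

After inverting $\hbar$ the resolution splits over $B$, and $\nabla$ extends to a flat connection on $\cE'[\hbar^{-1}]$ by Hartogs' theorem. Taking $D_0=D_1\oplus\nabla$ shows that the constant term of $I$ is $e(\cE)$. On the other hand, there is a compatible triple with coefficients in $\C[[\hbar]]$. For this triple, the constant term of $I$ is the localized Chern character of the complex $L_1/\hbar\to L_0/\hbar\to E$. This complex resolves $Q$, so the number is the length of $Q$ \cite{AH}.
\end{proof}

\section{An almost harmonic metric}\label{sec:metric}

We return to the setting of \S\ref{subsec:fold}. Let $\tau\geq2$ be a real parameter. A quantity is \emph{moderate} if it is $O(\tau^N)$ for some $N$, and \emph{negligible} if it is $O(\tau^{-N})$ for every $N$. For series in $\hbar$, these words apply to each coefficient. To a Hermitian metric $h$ on a Higgs bundle, with Chern connection $\dbar+\partial_h$, we attach the connection
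\[
D(h)=\dbar+\partial_h+\hbar^{-1}\Phi+\hbar\tau^2\Phi^{*h}.
\]
Its curvature at $\hbar=1/\tau$ is denoted by $G(h)$. If $G(h)=0$, then $D(h)$ is flat for all $\hbar$.

\subsection{The model}

The metric $h_\infty=\diag(|z|^{-1/2},|z|^{1/2})$ on $E_0$ has Chern connection $\nabla_0$, and the eigenlines of $\Phi_0$ are orthogonal for it. By \cite[\S3]{MSWW}, there is a function $u(|z|)$, decaying exponentially at infinity with all its derivatives, such that
\[
h_\tau=\diag\bigl(|z|^{-1/2}e^{-u_\tau},\,|z|^{1/2}e^{u_\tau}\bigr),\qquad u_\tau=u(\tau^{2/3}|z|),
\]
is a smooth metric on $E_0$ over $\C$ with $G(h_\tau)=0$. This is the fiducial solution. The case of general $\tau$ is obtained from the case $\tau=1$ by the substitution $(\zeta,\hbar)\mapsto(\tau^{1/3}\zeta,\tau\hbar)$.

\begin{lem}\label{lem:gauge}
Let $\tau=1$. On $|z|\geq1$ there is a $\mu_3$-invariant gauge transformation $1+\sum_{k\geq1}\gamma_k\hbar^k$ carrying $D(h_1)$ to $D(h_\infty)$, whose coefficients $\gamma_k$ decrease faster than any power of $|z|$, with all their derivatives.
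\end{lem}

\begin{proof}
Work on the $\zeta$-plane, in a frame of eigenvectors of $\Phi_0$. The connection $D(h_\infty)$ is diagonal, and $D(h_1)$ differs from it by a rapidly decreasing form of order at least zero in $\hbar$. The operator $[\Phi_0,\cdot\,]$ is invertible on off-diagonal matrices. So successive gauge transformations $1+\hbar^kc_k$, with $k\geq1$ and $c_k$ off-diagonal and rapidly decreasing, make the $(1,0)$-part of $D(h_1)$ diagonal. By flatness, the lowest off-diagonal term of the $(0,1)$-part would commute with $\Phi_0$. Hence that part is diagonal too.

The resulting connection differs from $D(h_\infty)$ by a diagonal, closed, rapidly decreasing form $\sum_{k\geq0}\alpha_k\hbar^k$. Its period on large circles tends to zero, so it has a rapidly decreasing primitive. The form $\alpha_0$ is of type $(1,0)$. Being closed it is holomorphic, and being rapidly decreasing it is zero. The exponential of the primitive is thus congruent to $1$ modulo $\hbar$, and it completes the gauge transformation. Every step is canonical, so the result is invariant under the sixth roots of unity acting on $\zeta$.
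\end{proof}

\subsection{Gluing}

Let $\beta(|z|)$ be a cut-off function equal to $1$ for $|\zeta|\leq\eta/4$ and to $0$ for $|\zeta|\geq\eta/2$. Let $\gamma_\tau$ be the gauge transformation of Lemma \ref{lem:gauge} after rescaling. For large $\tau$ it is defined on $|\zeta|\geq\eta/4$, and $\gamma_\tau-1$ is negligible there with all its derivatives.

We define a connection $\nabla_\tau$ on $E((\hbar))$ over $\Sigma$. Outside the half-tube it is
\[
\rho_*\bigl(\nabla^x+\hbar^{-1}df+\hbar\tau^2d\bar f\,\bigr).
\]
On the tube it is the sum of $\hbar^{-1}d\varphi+\hbar\tau^2d\bar\varphi$ and the transform of $D(h_\tau)$ by $1+(1-\beta)(\gamma_\tau-1)$. The two definitions agree where both apply. The connection $\nabla_\tau$ is flat and standard.

\begin{prop}\label{prop:compare}
Over the interior of $\Sigma$ there is a smooth horizontal isomorphism $\Gamma_\tau\colon(E[[\hbar]],\nabla_\tau)\to\cE$ which is the identity modulo $\hbar$. In any fixed smooth frame of $\cE$, it is moderate on compact sets.
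\end{prop}

\begin{proof}
The $(0,1)$-part of $\nabla_\tau$ is an integrable operator $\dbar+b$, where $b$ is moderate and divisible by $\hbar$. By the Dolbeault lemma, applied order by order, its kernel is an $\hbar$-bundle with reduction $(E,\Phi)$. Outside the half-tube, multiplication by $\exp(\hbar\tau^2\bar f)$ identifies this bundle with $\cE$, because of \eqref{eq:star}.

Consider a piece of the tube which is the product of the $\zeta$-disc and a small $w$-disc. By Theorem \ref{thm:Petit}(ii), the corresponding summands of the two $\hbar$-bundles are direct images of $\cA$-modules whose reduction is $F$ on this piece. We have an isomorphism between them on the connected set $\eta/2<|\zeta|<\eta$. Since the piece is simply connected, Lemma \ref{lem:rigid} extends it uniquely. The extensions patch to give $\Gamma_\tau$, which is the identity modulo $\hbar$ by analytic continuation.

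Outside the half-tube $\Gamma_\tau$ is clearly moderate. On a piece of the tube, in a holomorphic frame of $\cE$, it satisfies $\dbar\Gamma_\tau=\Gamma_\tau b$. So $\dbar$ of each coefficient is expressed by the preceding coefficients. The Cauchy--Pompeiu formula on the $z$-discs shows by induction that all coefficients are moderate.
\end{proof}

In the frame $\Gamma_\tau$, the connection of $\cE$ is standard. Proposition \ref{prop:RR} thus gives:

\begin{cor}\label{cor:e}
For every twisted local system $V$, we have $e(\rho_*\cN_V)=\delta(V)$.
\end{cor}

Assume now that $V$ is unitary. Then $\nabla^x$ preserves a metric, and $W$ has a flat metric $h_W$. On the tube, the direct image of the metric preserved by $\nabla^x$ is $2h_W\otimes h_\infty$. Define a metric $k_\tau$ on $E|_\Sigma$ to be this direct image outside the half-tube, and
\[
2h_W\otimes\diag\bigl(|z|^{-1/2}e^{-\beta u_\tau},\,|z|^{1/2}e^{\beta u_\tau}\bigr)
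\]
on the tube. The construction gives the following properties on $\Sigma$.
\begin{enumerate}[(K1)]
\item The metric $k_\tau$ and its inverse are moderate in the frame of $E$.
\item The connection $D(k_\tau)$ at $\hbar=1/\tau$ is standard.
\item Both $G(k_\tau)$ and $D(k_\tau)-\nabla_\tau$ are negligible.
\end{enumerate}

\section{The codimension-two theorem}\label{sec:proof}

\subsection{Proof of Theorem \ref{thm:ineq}}

Let $V$ be unitary. Extend $k_\tau$ to a smooth metric on $|x|\leq4\eps$, and let $B_0=\{|x|\leq2\eps\}$ with the Euclidean K\"ahler form. We use the solution of the Dirichlet problem. It is due to Donaldson \cite{Do} for vector bundles; for Higgs bundles see \cite[Theorem 5.1]{ZZZ} and \cite[\S2]{ZZ}.

\begin{thm}
Let a Higgs bundle be given on a compact connected K\"ahler manifold with non-empty boundary. Every smooth Hermitian metric over the boundary extends uniquely to a metric $H$, smooth up to the boundary, for which the $(1,1)$-part of $G(H)$ is primitive.
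\end{thm}

Let $H=H_\tau$ be the solution on $B_0$ with boundary value $k_\tau$. Theorem \ref{thm:ineq} follows from the next proposition by letting $\tau\to\infty$.

\begin{prop}\label{prop:energy}
The number $\delta(V)$ is real and, up to a negligible term,
\[
\int_{B_0}|G(H)|_H^2\leq-8\pi^2\delta(V).
\]
\end{prop}

\begin{proof}
The $(1,1)$-part of $G(H)$ is skew-Hermitian and anti-self-dual. The remaining part is Hermitian and self-dual. So, as in \cite{Si}, $\tr(G(H)\wedge G(H))$ is $|G(H)|_H^2$ times the volume form. By (K2) and Proposition \ref{prop:RR},
\[
\int_{B_0}\tr(G(k_\tau)\wedge G(k_\tau))=-8\pi^2\delta(V).
\]

Write $H=k_\tau s$, and let $\alpha=D(H)-D(k_\tau)$ at $\hbar=1/\tau$. On the boundary $s=1$, so there the covariant derivative of $s$ is $\sigma\,d|x|^2$ with $\sigma$ self-adjoint, and $\alpha=\sigma\,\partial|x|^2$. The restriction of $\partial|x|^2$ to the sphere is $i\vartheta$, where $\vartheta$ is real and $\vartheta\wedge d\vartheta$ is a positive volume form. On the sphere we therefore have $\alpha^3=0$ and $\alpha\wedge D\alpha=-\sigma^2\,\vartheta\wedge d\vartheta$. Formula \eqref{eq:trans} gives
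\[
\int_{B_0}|G(H)|_H^2+\int_{\partial B_0}\tr(\sigma^2)\,\vartheta\wedge d\vartheta
=-8\pi^2\delta(V)+2i\int_{\partial B_0}\vartheta\wedge\tr(\sigma\,G(k_\tau)).
\]
The number $\delta(V)$ is real, since $c(V,\tF)$ and $\kappa(\nu)$ can be computed with unitary connections. By (K3) and the Cauchy--Schwarz inequality, the last term is bounded by the boundary integral on the left plus a negligible term.
\end{proof}

\subsection{The case of equality}

\subsubsection{A bound on the metric}

\begin{prop}\label{prop:moderate}
In the holomorphic frame of $E$, the matrices $H_\tau$ and $H_\tau^{-1}$ are uniformly moderate on $B_0$.
\end{prop}

\begin{proof}
Write $\Phi=\sum\Phi_i\,dx_i$ and $\Delta=\sum\partial_{x_i}\partial_{\bar x_i}$. Constants denoted by $C$ do not depend on $\tau$. For a holomorphic section $s$, the equation satisfied by $H$ gives
\begin{equation}\label{eq:bochner}
\Delta\log|s|_H^2\geq\tau^2\sum_i\frac{|\Phi_i^{*}s|_H^2-|\Phi_is|_H^2}{|s|_H^2}.
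\end{equation}
If $s$ is a common eigenvector of the $\Phi_i$, the right side is non-negative by the Cauchy--Schwarz inequality.

Let $s$ be a member of the frame. Away from the branch curve it splits as $s=\sum_as_a$ according to the sheets of $\rho$, and each $s_a$ is a holomorphic eigenvector. Let $g$ be the square of the discriminant of a function on $S$ which separates the sheets generically. By Lagrange interpolation, the sections $gs_a$ are bounded in the frame and tend to zero along $g=0$. The function $\max_a\log|gs_a|_H$ is therefore subharmonic where $g\neq0$ and tends to $-\infty$ along $g=0$. The maximum principle and (K1) give
\begin{equation}\label{eq:offdisc}
\log\tr H\leq C\log\tau-2\log|g|\qquad\text{on }B_0 .
\end{equation}

To remove $g$, regard the whole frame as a section $\mathbf s$ of a direct sum of copies of $E$, so that $|\mathbf s|_H^2=\tr H$. The matrices of the $\Phi_i$ are bounded, hence $|\Phi_i\mathbf s|_H\leq C|\mathbf s|_H$. By \eqref{eq:bochner}, $\Delta\log\tr H\geq-C\tau^2$.

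Choose $C_1$ such that $\log\tr H<C_1\log\tau$ on $\partial B_0$. Put
\[
v=\max(\log\tr H,\ C_1\log\tau),
\]
and extend $v$ by $C_1\log\tau$ outside $B_0$. For $x_0\in B_0$, the function $v+C\tau^2|x-x_0|^2$ is subharmonic. So $v(x_0)$ is at most $C$ plus the mean of $v$ on the ball of radius $1/\tau$ about $x_0$. Some negative power of $|g|$ is integrable, so by Jensen's inequality the mean of $\bigl|\log|g|\bigr|$ on this ball is at most $C\log\tau$. Together with \eqref{eq:offdisc}, this gives $v(x_0)\leq C\log\tau$.

The same argument for the dual Higgs bundle bounds $H^{-1}$.
\end{proof}

\subsubsection{Vanishing of the obstructions}

\begin{prop}\label{prop:free}
If $V$ is unitary and $\delta(V)=0$, then $\cE=\rho_*\cN_V$ is a free $\cO_U[[\hbar]]$-module.
\end{prop}

\begin{proof}
Extend $H$ by $k_\tau$ to $|x|\leq4\eps$, and put $a=\tau^2\Phi^{*H}$. This $(0,1)$-form is continuous and piecewise smooth, and $a\wedge a=0$. By Proposition \ref{prop:moderate}, it is moderate in $L^\infty$. The form $\dbar a$ is $\tau$ times the $(0,2)$-part of $G(H)$. By Propositions \ref{prop:energy} and \ref{prop:moderate} and by (K3), it is negligible in $L^2$. Here and below, norms are taken in the frame of $E$.

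Given two concentric balls, average the Koppelman--Leray formula over the intermediate radii. This yields an operator $\mathsf K$ from forms on the larger ball to forms on the smaller, bounded in $L^2$ and in $L^\infty$, such that $\dbar\mathsf K+\mathsf K\dbar$ is the restriction map on $(0,1)$-forms. Fix $k\geq1$. Shrinking the ball slightly at each step, while keeping its radius above $3\eps$, define
\[
g_0=1,\qquad g_l=-\mathsf K(ag_{l-1})\quad(1\leq l\leq k).
\]
These matrices are moderate in $L^\infty$. Put $r_0=0$ and $r_l=\dbar g_l+ag_{l-1}$. Since $a\wedge a=0$,
\[
r_l=\mathsf K\bigl((\dbar a)g_{l-1}-a\wedge r_{l-1}\bigr).
\]
Hence each $r_l$ is negligible in $L^2$. In other words, for $\mathbf g=\sum g_l\hbar^l$, the form $(\dbar+\hbar a)\mathbf g$ is negligible modulo $\hbar^{k+1}$.

On the shell $\Sigma'=\{2\eps<|x|<3\eps\}$ we have $H=k_\tau$. By (K3), the $(0,1)$-part of $\nabla_\tau$ differs there from $\dbar+\hbar a$ by a negligible term. Let $\dbar_\cE$ be the Dolbeault operator of $\cE$. Proposition \ref{prop:compare} now shows that
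\begin{equation}\label{eq:approx}
\dbar_\cE(\Gamma_\tau\mathbf g)\ \text{is negligible in $L^2(\Sigma')$ modulo $\hbar^{k+1}$.}
\end{equation}

Suppose, by induction on $k$, that the frame of $E$ lifts to a smooth frame of $\cE$ on $U$ in which $\dbar_\cE=\dbar+\hbar^kb$ modulo $\hbar^{k+1}$. The form $b$ is $\dbar$-closed and does not depend on $\tau$. Since $\Gamma_\tau\mathbf g\equiv1$ modulo $\hbar$, the coefficient of $\hbar^k$ in \eqref{eq:approx} says that $b$ is an $L^2$-limit of $\dbar$-exact forms on $\Sigma'$. Let $\psi$ be a cut-off function equal to $1$ near $B_0$ and supported in $|x|<3\eps$. Then
\[
\int b\wedge\dbar\psi\wedge x_1^{m_1}x_2^{m_2}\,dx_1\wedge dx_2=0\qquad(m_1,m_2\geq0).
\]
Up to a non-zero constant, these integrals are the Laurent coefficients of the class of $b$ in $H^1(U,\mathcal{E}nd\,E)$. So $b=\dbar c$ on $U$, and changing the frame by $1-\hbar^kc$ completes the induction step. The frames converge $\hbar$-adically to a holomorphic frame.
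\end{proof}

\subsection{Proof of Theorems \ref{thm:main} and \ref{thm:index}}

Write $x'=(x_3,\dots,x_n)$. Suppose that $\rho$ is finite on $\Lambda$ and that $x'=c$ defines a slice. The restriction of $\rho_*\cN_V$ to the punctured plane $x'=c$ is then the $\hbar$-bundle attached to the restriction of $V$. Indeed, the two have the same reduction, and \eqref{eq:star} identifies them on the \'etale locus. Lemma \ref{lem:rigid} extends the identification.

\subsubsection{Necessity}

Assume that $\cM_V$ has an extension $\cM$, and consider a slice at $p$. By Lemma \ref{lem:generic}, after a linear symplectic change of $(x_1,x_2;\xi_1,\xi_2)$, the projection of the slice is finite and has only folds away from $p$. Then $\rho$ is finite on $\Lambda$ near $p$. By Theorem \ref{thm:Petit}(iii), $\rho_*\cM$ is free near the origin, and so is its restriction to the plane $x'=0$. Proposition \ref{prop:colength} and Corollary \ref{cor:e} show that the anomaly of the slice is the length of the cokernel $Q$. This proves Theorem \ref{thm:index}. If $V$ is unitary, Theorem \ref{thm:ineq} forces the anomaly to be zero.

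\subsubsection{Sufficiency}

Assume that $V$ is unitary and that every slice has anomaly zero. By Theorem \ref{thm:ineq}, so does every branch of every slice.

The sheaf $j_*F$ is coherent, being the reflexive hull, on the normalization of $\Lambda$, of the direct image of Deligne's extension from a resolution. It is Cohen--Macaulay outside an analytic set of codimension at least three. Let $Z$ be the union of this set, the singular locus of $Y$, and the components of $Y$ of codimension at least three.

Let $p\in Y\setminus Z$. By Lemma \ref{lem:generic}, there is a Darboux chart at $p$ in which $\rho$ is finite on $\Lambda$, embeds $Y$, and is \'etale or a fold outside an analytic subset $Y'\subset\Lambda$ of codimension at least two. Changing coordinates on the base, we may assume that the base is a product $B\times B'$ of balls and that $\rho(Y)=0\times B'$. The module $E=\rho_*j_*F$ is free, and $\cE=\rho_*\cN_V$ is an $\hbar$-bundle on $U\times B'$.

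By Sard's theorem, for almost every $c\in B'$ the set $x'=c$ is transversal to $\Lambda\setminus Y$ and to the fold locus, and meets $Y'$ in a discrete set. It then defines a slice at the point of $Y$ above $(0,c)$, and $\rho$ has only folds on the punctured slice. Let $\cE_c$ be the restriction of $\cE$ to $U\times\{c\}$. Near the origin, the summand of $\cE_c$ coming from this slice is free by Proposition \ref{prop:free}. The other summands come from points of $\Lambda\setminus Y$, so they extend as locally free modules. Thus $\cE_c$ extends to a locally free module on the ball $B$, and is free.

Suppose that the frame of $E$ has been lifted to a holomorphic frame of $\cE/\hbar^k\cE$. The obstruction to lifting it one step further lies in $H^1(U\times B',\mathcal{E}nd\,E)$. It is determined by its Laurent coefficients, which are holomorphic functions on $B'$. They vanish at every $c$ for which $\cE_c$ is free, because all sections of $\cE_c/\hbar^k\cE_c$ then lift to $\cE_c$. So they vanish identically. By induction $\cE$ is free, and by Hartogs' theorem its direct image on $B\times B'$ is free with reduction $E$.

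Sections of $\cN_V$ extend across analytic subsets of codimension two of $\Lambda\setminus Y$, since sections of $F$ do and, as in the proof of Lemma \ref{lem:rigid}, $\cN_V$ is locally $F[[\hbar]]$. The direct image just obtained is therefore $\rho_*j_*\cN_V$. By Theorem \ref{thm:Petit}(i), $j_*\cN_V$ is coherent near $p$, with reduction $j_*F$.

We have shown that $(j_*\cN_V)[\hbar^{-1}]$ is a holonomic module with a lattice on $X\setminus Z$. Theorem \ref{thm:three} extends it to $X$. This proves Theorem \ref{thm:main}. \qed

\section{Examples}\label{sec:examples}

\subsection{Gorenstein germs}

Let $S$ be Gorenstein. A generator of $K_S$ makes $F=\cO$ into a unitary twisted local system. For $\tF=\cO_{\tS}$, the number $\chi(\tF)$ is the geometric genus $p_g$, and $c(V,\tF)=K^2/8$, where $K$ is the canonical cycle of the resolution. Theorem \ref{thm:ineq} gives:

\begin{cor}
A Gorenstein Lagrangian surface germ satisfies
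\[
24\,p_g+3K^2+\kappa(\nu)\leq0 .
\]
\end{cor}

\begin{example}
Let $S$ be smooth. The only cohomology of the complex $T_S\to\nu^*T_{\C^4}\to\Omega^1_S$ is the sheaf $\Omega^1_{S/\C^4}$ of relative differentials. Every twisted local system on $S\setminus0$ is trivial, and
\[
\delta(V)=-\frac r{24}\length\Omega^1_{S/\C^4}.
\]
So no non-zero $\cM_V$ extends unless $\nu$ is an immersion. The conormal variety of a plane cusp, which is the open Whitney umbrella, has anomaly $-r/24$.
\end{example}

\subsection{Cones}

Let $C$ be a smooth projective curve of genus $g$ with a Legendrian embedding of degree $d$ in $\PP^3$. Every curve has such an embedding \cite{Br}. The affine cone $\Lambda$ over $C$ is Lagrangian in $\C^4$, and the total space $\tS$ of $\cO_C(-1)$ resolves it.

Let $G$ be a vector bundle of rank $r$ on $C$ with a projectively flat connection compatible with its holomorphic structure. Since $\cO_C(1)$ becomes trivial on $\Lambda\setminus0$, twisting by a suitable real power of it makes the pull-back of $G$ into a twisted local system $V_G$. If $G$ is polystable, we can and do take $V_G$ unitary \cite{NS}. Write the direct image of $G$ under a general linear projection $C\to\PP^1$ as $\bigoplus_{i=1}^{rd}\cO(a_i)$, and let $\bar a$ be the mean of the $a_i$.

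\begin{cor}\label{cor:cone}
We have
\[
\delta(V_G)=\frac12\sum_i(a_i-\bar a)^2-\frac{r(d+g-1)}6 .
\]
In particular, every polystable bundle $G$ satisfies
\[
\sum_i(a_i-\bar a)^2\leq\frac{r(d+g-1)}3,
\]
with equality if and only if $\cM_{V_G}$ extends across the vertex.
\end{cor}

\begin{proof}
Let $\tF$ be the pull-back of $G$. Then
\[
\chi(\tF)=\sum_{k<0}h^0(G(k))+\sum_{k\geq0}h^1(G(k))=\frac12\sum_ia_i(a_i+1).
\]
The bundle $\tF\otimes K_{\tS}^{-1/2}$ is projectively flat. By Riemann--Roch, it has slope $d(\bar a+\frac12)$ on the exceptional curve, whose self-intersection is $-d$. Hence $c(V_G,\tF)=-\frac12rd(\bar a+\frac12)^2$.

The tangent planes of $\Lambda$ form a Lagrangian subbundle of $\cO_{\tS}^4$. It contains $T_{\tS}$, with quotient the line bundle $T_C(-1)$ on the exceptional curve. This quotient has $\ch_2=2-2g-d+d/2$, and the dual half of the complex contributes the same amount. So $\kappa(\nu)=4-4g-d$. Substitute these values in \eqref{eq:anomaly} and apply Theorems \ref{thm:ineq} and \ref{thm:main}.
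\end{proof}

\begin{example}
Let $C$ be rational, for instance the curve $(s^d:s^{d-1}t:st^{d-1}:t^d)$ with $d\geq3$, which is Legendrian for a suitable symplectic form. The fundamental group of $\Lambda\setminus0$ is cyclic of order $d$. Every twisted local system is a direct sum of those attached to $G=\cO_{\PP^1}(l-1)$, with $0\leq l<d$. These have
\[
\delta=\frac{l(d-l)}{2d}-\frac{d-1}6 .
\]
Thus exactly two of the three simple modules extend when $d=3$, exactly one of the four when $d=4$, and none when $d\geq5$.
\end{example}

\section{A question}

Unitarity cannot be dropped from Theorem \ref{thm:ineq}. Take $g\geq2$ in Corollary \ref{cor:cone}, and let $G$ be the $(r-1)$-th symmetric power of the flat bundle which uniformizes $C$. Its Harder--Narasimhan slopes form an arithmetic progression with difference $2g-2$. So $\sum(a_i-\bar a)^2$ grows at least like a positive multiple of $r^3$, and $\delta(V_G)>0$ for large $r$.

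For general monodromy we have proved only the necessary condition of Theorem \ref{thm:index}. We have not treated Lagrangians which are singular in codimension one. Proposition \ref{prop:colength}, however, needs neither hypothesis, which suggests the following.

\begin{question}
Let $\cM$ be a holonomic module on a punctured neighbourhood of the origin in $\C^4$, supported in an arbitrary Lagrangian germ. Under what purity condition on $\cM$ is there a canonical lattice $\cN$ with $e(\rho_*\cN)\leq0$, such that equality holds if and only if $\cM$ extends?
\end{question}

\section{Appendix: Riemann--Roch for maps with folds}

Let $\rho\colon S\to M$ be a finite map from a normal surface to a smooth one, and let $F$ be a reflexive sheaf of rank $r$ on $S$. We work on an open set where $S$ is smooth and $\rho$ is \'etale or a fold. In a tube around the ramification curve $R$, the map $\rho$ factors through the quotient $q$ by an involution. We have $q_*\cO=\cO\oplus L$ and $q^*L=\cO(-R)$.

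An \emph{adapted system} consists of smooth connections on $F$, $T_S$ and $\rho^*T_M$, for which $d\rho$ is horizontal outside the tube, together with the following data on the tube.
\begin{enumerate}[(a)]
\item A connection on $L$ which is induced by $d$ outside a thinner tube. We write $y$ for the first Chern form of the resulting connection on $\cO(R)$.
\item A smooth subbundle $F'\subset q_*F$ such that $F'\otimes q_*\cO\to q_*F$ is an isomorphism, and a connection on $F'$ which pulls back to that of $F$.
\item Smooth splittings $T_S=\cO(R)\oplus T'$ and $\rho^*T_M=\cO(2R)\oplus T'$, in which $d\rho$ is the sum of the natural inclusion and the identity. The first splitting induces the canonical identification of $\cO(R)|_R$ with $\ker d\rho$. Both connections are direct sums, with the same connection on $T'$.
\end{enumerate}

Along $R$, the choices in (b) and (c) amount to choices of complementary subbundles. So they exist, and any two can be interpolated, in a sufficiently thin tube. The thinner tube in (a) can be contracted by an affine homotopy, and the connections form affine spaces. Hence adapted systems exist, and any two are homotopic near a compact set. The same holds for a smooth family of maps with folds.

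An adapted system induces a connection on $\rho_*F$. It is the direct image outside the tube, and the product connection on $F'\otimes(\cO\oplus L)$ in it. Put $\td(\rho)=\td(T_S)/\td(\rho^*T_M)$. This form equals $1$ outside the tube and $(1+e^{-y})/2$ in it. In the tube we also have $q^*\ch(q_*F)=\ch(F)(1+e^{-y})$. So there is an identity of differential forms
\begin{equation}\label{eq:pointwise}
\ch(\rho_*F)=\rho_*\bigl(\ch(F)\td(\rho)\bigr),
\end{equation}
where $\rho_*$ on the right is the sum over the sheets. For a homotopy, the identity holds on the product with $[0,1]$.

\begin{prop}\label{prop:folds}
Let $\rho\colon(S,0)\to(\C^2,0)$ be a finite germ with only folds on $S\setminus0$. Let $\tF$ be a vector bundle on a resolution $\tS$ which agrees with $F$ away from the exceptional curve. Take an adapted system over a neighbourhood of the boundary of a small ball $B$. Extend the connections arbitrarily to $\rho_*F$ on $B$, and to $\tF$, $T_{\tS}$ and $\rho^*T_B$ on the part of $\tS$ above $B$. Then
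\[
\int_B\ch_2(\rho_*F)=\chi(\tF)+\int_{\tS}\ch(\tF)\td(\rho).
\]
\end{prop}

\begin{proof}
Call the difference of the two sides the \emph{defect}. It is defined for any finite map to a ball which is \'etale or a fold near the boundary. By \eqref{eq:pointwise} and Stokes' theorem, it does not depend on the adapted system or on the extensions. For the same reason, it is unchanged if the boundary is moved across \'etale and fold points. It is also unchanged under a small deformation of $\rho$. Indeed, folds are stable, and the sheaves $\rho_*F$ then form a vector bundle over the parameter space because $F$ is Cohen--Macaulay.

Consider a finite map from a normal projective surface to $\PP^2$ which is \'etale or a fold outside a finite set. By \eqref{eq:pointwise} and the Grothendieck--Riemann--Roch theorem on a resolution, the sum of the defects at the points of this set is zero.

All Whitney cusps are isomorphic to $(s,w)\mapsto(s^3+ws,w)$, and $F$ is free at a cusp. So they all have the same defect, which is proportional to $r$. A general projection of a smooth cubic surface has six cusps and otherwise only folds. Hence the defect of a cusp is zero.

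Now take the given germ. By \cite{Ar68}, \cite[\S3]{Ar69} and \cite{El}, an isolated singularity, together with a module which is locally free away from the singular point, is algebraizable. So $(S,F)$ is the germ at $0$ of a normal projective surface $\overline S$, smooth away from $0$, with a reflexive sheaf. In an affine chart of the ambient projective space, approximate the components of $\rho$ by Taylor polynomials $p_1,p_2$ of high degree $N$. Perturb $1,p_1,p_2$ to three general sections of $\cO_{\overline S}(N)$. They define a finite map $\overline S\to\PP^2$ which is as close to $\rho$ as we wish on a fixed neighbourhood of $0$. By jet transversality, it has only folds and finitely many cusps on $\overline S\setminus0$.

The piece of this map near $0$ which lies above $B$ has the same defect as $\rho$. All the remaining defects come from cusps and vanish. Since the sum is zero, the defect of $\rho$ is zero.
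\end{proof}

\end{document}
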